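# Optimal Online Scheduling on an Energy Harvesting Broadcast Link with Time-Varying Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online scheduling on a $K$-user AWGN broadcast link is studied, where energy harvests and channel gains are arbitrary and become known only as they occur. The gains lie in an interval whose endpoints have ratio $\theta$. The optimal competitive ratio for weighted throughput is shown to be the root of
$$\Gamma=\ln\theta+\int_0^1(\lambda e^{1-\lambda})^{-1/\Gamma}\,d\lambda$$
for every battery size, number of users and choice of weights. It is attained by a deterministic algorithm and cannot be improved by randomization. This follows from a general theorem: for any family of smooth, strictly concave rate functions, arbitrary harvesting is exactly as hard as spending a single battery charge. For the delivery of given numbers of bits, the increase in bandwidth and energy that an online sender needs to match the offline completion time is determined to first order. It is $K\ln\theta$ with a finite battery and $K\ln\ln\theta$ with an unlimited one. A distributed multiple-access policy is shown to be within an additive constant of the optimal ratio.

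**Index Terms.** Packet scheduling, energy harvesting, AWGN broadcast channel, fading, online algorithms, competitive ratio.

## I. Introduction

Packet scheduling with harvested energy is well understood when the future is known. The point-to-point problem was solved in [1]. Antepli, Uysal-Biyikoglu and Erkal [2] and Yang, Ozel and Ulukus [3] solved the broadcast problem, and [4] treated fading with a finite battery. The authors of [2] single out the online formulation as the main remaining challenge, particularly when the gains vary in time. They also ask for a distributed solution of the multiple-access version.

The online results obtained since then cover parts of this question. For i.i.d. harvests with known mean on a fixed channel, simple policies are within a constant factor of optimal [5], [6]. For arbitrary harvests on a fixed channel, twice the offline completion time is achievable with an unlimited battery [7], no finite factor is achievable with a finite one [8], and the additive rate gap has been bounded [9]. For arbitrary gains and a single charge, bounds logarithmic in the gain ratio $\theta$ are known [10]. For arbitrary harvests and unrestricted gains, the optimal ratio is the number of slots [11]. In online resource allocation, the single-inventory problem with general concave revenues has been bounded up to a problem-dependent factor [12], [13]. Replenishment has been handled for linear revenues [14], and asymptotically for large inventories without a storage limit [15]. To our knowledge, the optimal ratio for a battery-limited link under arbitrary harvests has not been determined, even for one receiver with a constant gain.

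In this paper, we determine it for the broadcast link with arbitrary harvests and arbitrary bounded gains. We first prove that harvesting and battery overflow cost nothing in competitive ratio, whatever the family of rate functions (Theorem 1). We then solve the Gaussian case in closed form (Theorem 2). For example, one receiver on a fixed channel can be guaranteed $60.2\%$ of the offline throughput at every instant, and no larger fraction is possible. We then return to the completion time objective of [2], where the size of the battery turns out to matter (Theorem 3), and treat the multiple-access link (Theorem 4).

The difficulty is that energy spent now may be missed when the channel improves, while energy saved may overflow at the next harvest. Our sender simulates one greedy sender for each possible price of energy. The consumption of these virtual senders bounds the offline optimum from above, and every mixture of them is feasible, overflow included. A minimax argument shows that a good mixture exists unless some input with a single harvest defeats all policies.

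Several ingredients have earlier sources. Mixing reservation prices comes from one-way trading [12]. Keeping the reward at a fixed fraction of the running offline optimum is the CR-Pursuit rule of [13], to which our algorithm reduces when there is one harvest. The ordering of a hard input by marginal reward also follows [13]. Virtual storage units are used for a procurement problem in [16].

Section II collects properties of the rate region, and Section III defines the problems and proves three lemmas. Section IV gives the algorithm and proves its optimality. Completion time and multiple access are treated in Sections V and VI. Section VII discusses complexity, Section VIII gives a numerical example, and Section IX concludes.

## II. Broadcast Channel

Receiver $k\in\{1,\dots,K\}$ observes $Y_k=\sqrt{s_k}X+Z_k$, where $Z_k$ is Gaussian noise. The sender knows the current gains. We choose the units of energy and data so that all gains lie in $[1,\theta]$ and a lone receiver obtains rate $\ln(1+s_kP)$.

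Put $n_k=1/s_k$ and index the users so that $n_1\le\dots\le n_K$. The capacity region at power $P$ consists of the nonnegative vectors dominated by
$$r_k=\int_{z_{k-1}}^{z_k}\frac{dz}{n_k+z},\qquad 0=z_0\le z_1\le\dots\le z_K=P,$$
and the set of achievable pairs of power and rate vector is convex [17]. For weights $\mu_k\ge0$ with $\max_k\mu_k=1$, the largest weighted rate is [18]
$$f(P)=\int_0^P\max_k\frac{\mu_k}{n_k+z}\,dz.\tag{1}$$
Indeed, the right side is clearly an upper bound. It is attained because the largest maximizing index is nondecreasing in $z$. When all gains equal $s$, (1) is $\ln(1+sP)$.

More generally, call $f$ a *rate function* if $f(0)=0$ and $f'$ is continuous on $[0,\infty)$ and strictly decreases to $0$. For a *price* $\lambda>0$, let $d(\lambda)$ be the power that maximizes $f(P)-\lambda P$. Thus $f'(d(\lambda))=\lambda$ for $\lambda\le f'(0)$, and $d(\lambda)=0$ otherwise. The function $d$ is continuous and nonincreasing, with $d(0+)=\infty$. For a target fraction $\rho\in(0,1)$, define
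$$v(\lambda)=f(d(\lambda))-\lambda d(\lambda),\qquad p(\lambda)=f^{-1}(\rho v(\lambda)),\qquad \pi(\lambda)=f'(p(\lambda)).$$
Since $\rho v\le f(d)$, we have $p\le d$. Hence $\pi(\lambda)\ge\lambda$ for $\lambda\le f'(0)$. Subscripts on $d,v,p,\pi$ will match those on $f$.

Finally, define
$$w(\lambda)=\begin{cases}\rho(\lambda e^{1-\lambda})^{-\rho},&0<\lambda\le1,\\ \rho/\lambda,&1<\lambda\le\theta,\\0,&\lambda>\theta,\end{cases}\qquad J_\theta(\rho)=\int_0^\infty w(\lambda)\,d\lambda .$$

**Proposition 1.** *Let $f$ be a rate function.*

1. *$f(P)=\int_0^\infty\min\{P,d(\lambda)\}\,d\lambda$, and $v(\lambda)=\int_\lambda^\infty d$.*
2. *If $A$ is a measurable set of prices with $\inf A>0$, then $f^{-1}(\rho\int_Ad)\le\int_A\rho d/\pi$. Equality holds if $A$ is a half-line.*
3. *If $f$ has the form (1), then $\rho/\pi\le w$ on $(0,f'(0))$. Equality holds for $f_0(P)=\ln(1+P)$.*

*Proof.* See the Appendix. ∎

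By Parts 2 and 3, every $f$ of the form (1) satisfies
$$f\Big(\int_A d(\lambda)w(\lambda)\,d\lambda\Big)\ge\rho\int_Ad(\lambda)\,d\lambda.\tag{2}$$

## III. Problem Definition

An *input* is a sequence of events at times $0=t_1<t_2<\cdots$, with finitely many in any bounded interval. At $t_i$ an energy $E_i\ge0$ is harvested, with $E_1>0$, and a rate function from a known family $\mathcal F$ takes effect until the next event. The intervals between events are called *epochs*. We write $f_t$ for the function in effect at time $t$. On the broadcast link, $\mathcal F$ consists of the functions (1) with gains in $[1,\theta]$.

The battery has capacity $C\in(0,\infty]$ and is empty before $t_1$. Its content $b$ jumps to $\min\{b+E_i,C\}$ at $t_i$, and otherwise falls at the transmit power $P(t)$. A schedule is *feasible* if $b$ stays nonnegative. Its *reward* by time $T$ is $\int_0^Tf_t(P(t))\,dt$, and $\mathrm{OPT}(T)$ is the supremum of this reward over feasible schedules. An *online policy* acts at time $t$ using only the events up to $t$.

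**Problem 1 (Weighted throughput).** Find the *optimal competitive ratio*: the least $\Gamma$ such that some online policy, possibly randomized, has expected reward at least $\mathrm{OPT}(T)/\Gamma$ for every input and every $T$.

**Problem 2 (Completion time).** The sender holds $B_k>0$ bits for user $k$ at time $0$. A deterministic online policy has *load factor* $\Gamma$ for $\mathbf B=(B_1,\dots,B_K)$ if it delivers $\mathbf B$ by time $T$ whenever some offline schedule delivers $\Gamma\mathbf B$ by time $T$. Find the infimum $L_K$ of the values $\Gamma$ for which every $\mathbf B$ admits such a policy.

Equivalently, $L_K$ is the factor by which bandwidth, harvests and battery must be enlarged for an online sender to finish no later than the offline optimum.

For each price $\lambda$ we introduce a *virtual battery* with content $q_\lambda(t)$. It has capacity $C$, receives every harvest in full, and drains at rate $d_t(\lambda)$ while nonempty. Its power and total consumption are
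$$g_\lambda(t)=d_t(\lambda)\mathbf 1\{q_\lambda(t)>0\},\qquad G_\lambda(T)=\int_0^Tg_\lambda(t)\,dt .$$

In the epoch starting at $t_i$ we have $q_\lambda(t)=(q_\lambda(t_i)-(t-t_i)d_t(\lambda))^+$. By induction over epochs, $q_\lambda(t)$ is continuous and nondecreasing in $\lambda$, and positive for large $\lambda$. If $t$ is not an event time, it vanishes for small $\lambda$. At such times, the nonempty virtual batteries are therefore those with $\lambda>\lambda(t)$, for some $\lambda(t)\in(0,\infty)$. We call $\lambda(t)$ the *current price*. It depends only on the past.

**Lemma 1.** *If $u$ is a feasible schedule with $u(t)\le d_t(\lambda)$ for all $t$, then $\int_0^Tu\le G_\lambda(T)$. Consequently $G_\lambda(T)$ is nonincreasing in $\lambda$, and*
$$\mathrm{OPT}(T)\le\int_0^\infty G_\lambda(T)\,d\lambda=\int_0^Tv_t(\lambda(t))\,dt.\tag{3}$$

*Proof.* Let $U(t)=\int_0^tu$, and let $b$ be the battery content under $u$. We show that $U\le G_\lambda$ and $U+b\le G_\lambda+q_\lambda$ at all times.

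A harvest changes the two sides of the second inequality to $\min\{U+b+E_i,U+C\}$ and $\min\{G_\lambda+q_\lambda+E_i,G_\lambda+C\}$. It therefore preserves both inequalities. Within an epoch, both sides of the second inequality are constant, and
$$G_\lambda(t)=\min\{G_\lambda(t_i)+q_\lambda(t_i),\;G_\lambda(t_i)+(t-t_i)d_t(\lambda)\}.$$
Each term of the minimum is at least $U(t)$. This proves the first claim.

Taking $u=g_{\lambda'}$ with $\lambda'>\lambda$ gives the monotonicity. For a feasible $P$, take $u(t)=\min\{P(t),d_t(\lambda)\}$ and integrate over $\lambda$. Proposition 1(1) then gives (3). ∎

**Lemma 2.** *Let $(u_\lambda)$ be a measurable family of feasible schedules, and let $W$ be a measure of mass at most one. Every schedule with $P(t)\le\int u_\lambda(t)\,W(d\lambda)$ is feasible.*

*Proof.* Let $b_\lambda$ be the battery content under $u_\lambda$. The inequality $b\ge\int b_\lambda\,dW$ is clearly preserved within epochs. It is preserved at harvests because $\int\min\{b_\lambda+E_i,C\}\,dW\le\min\{\int b_\lambda\,dW+E_i,\,C\}$. ∎

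The next lemma produces inputs on which no policy achieves the fraction $\rho$.

**Lemma 3.** *Let $E\in(0,C]$ be finite. Suppose that $f_i\in\mathcal F$, $\lambda_i>0$ and $x_i>0$, for $1\le i\le m$, satisfy*
$$\sum_{i:\,\lambda_i\le\lambda}x_id_i(\lambda)\le E\ \text{ for all }\lambda>0,\qquad\sum_ix_ip_i(\lambda_i)>E.\tag{4}$$
*Then there are an input whose only harvest is $E$, and a random time $\tau$ with finitely many positive values, such that every feasible schedule satisfies*
$$\mathbb E\int_0^\tau f_t(P(t))\,dt<\rho\,\mathbb E\,\mathrm{OPT}(\tau).$$

*Proof.* Abbreviate $p_i(\lambda_i),v_i(\lambda_i),\pi_i(\lambda_i)$ by $p_i,v_i,\pi_i$. Number the indices so that $\pi_1\le\dots\le\pi_m$. Let the $i$th epoch have rate function $f_i$ and length $x_i$, and let it end at $\tau_i$. Choose $\tau\in\{\tau_1,\dots,\tau_m\}$ with $\Pr(\tau\ge\tau_i)=\pi_1/\pi_i$.

Fix $j$, put $h(\lambda)=\sum_{i\le j}x_id_i(\lambda)$, and choose $\bar\lambda$ with $h(\bar\lambda)=E$. Using power $d_i(\bar\lambda)$ in each epoch $i\le j$ is feasible. By Proposition 1(1) and the first part of (4),
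$$\mathrm{OPT}(\tau_j)\ge\int_0^\infty\min\{E,h(\lambda)\}\,d\lambda\ge\int_0^\infty\sum_{i\le j,\;\lambda_i\le\lambda}x_id_i(\lambda)\,d\lambda=\sum_{i\le j}x_iv_i.$$
Hence $\mathbb E\,\mathrm{OPT}(\tau)\ge\sum_i(\pi_1/\pi_i)x_iv_i$.

Concavity gives $f_i(P)\le\rho v_i+\pi_i(P-p_i)$. A schedule that spends energy $y_i$ in epoch $i$ therefore has expected reward at most
$$\rho\sum_i\frac{\pi_1}{\pi_i}x_iv_i+\pi_1\Big(\sum_iy_i-\sum_ix_ip_i\Big).$$
The last term is negative, since $\sum_iy_i\le E<\sum_ix_ip_i$. ∎

## IV. Optimal Online Scheduling with the PricePursuit Algorithm

**Algorithm 1: PricePursuit with parameter $\rho$.** At time $t$:

1. Compute the current price $\lambda(t)$ from the past events.
2. Transmit with power $P(t)=p_t(\lambda(t))$, that is, the power at which $f_t(P(t))=\rho\,v_t(\lambda(t))$.
3. On the broadcast link, give each layer $z\in[0,P(t)]$ to the user that attains the maximum in (1).

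By (3), the reward of this algorithm is at least $\rho\,\mathrm{OPT}(T)$. It remains to decide for which $\rho$ it never runs out of energy.

**Theorem 1.** *Let $\mathcal F$ be any family of rate functions, let $C\in(0,\infty]$, and let $\rho\in(0,1)$. The following are equivalent.*

1. *Some randomized online policy has expected reward at least $\rho\,\mathrm{OPT}(T)$, for all $T$, on all inputs with a single harvest.*
2. *There is a measure $W$ on $(0,\infty)$ of mass at most one such that*
$$\int_{[\lambda,\infty)}d\;dW\ge p(\lambda)\qquad\text{for all }f\in\mathcal F\text{ and }\lambda>0.\tag{5}$$
3. *PricePursuit is feasible on every input, and hence earns at least $\rho\,\mathrm{OPT}(T)$ on every input and for all $T$.*

*If these statements fail, then (4) can be satisfied for every finite $E\in(0,C]$. In particular, the optimal competitive ratio does not depend on $C$ and is not improved by randomization.*

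*Proof.* Assume Statement 2. Letting $\lambda\downarrow\lambda(t)$ in (5) and using the continuity of $p_t$ gives
$$p_t(\lambda(t))\le\int_{(\lambda(t),\infty)}d_t\,dW=\int g_\lambda(t)\,W(d\lambda).$$
Lemma 2 now gives Statement 3. Statement 3 trivially implies Statement 1.

If (4) can be satisfied, then Statement 1 fails. To see this, average the conclusion of Lemma 3 over the policy's randomness. The policy then falls short of $\rho\,\mathrm{OPT}$ at some value of $\tau$. It remains to fix $E$, assume that (4) cannot be satisfied, and construct $W$.

Take finitely many pairs $(f_i,\lambda_i)$ and put $a_{ij}=d_i(\lambda_j)\mathbf 1\{\lambda_j\ge\lambda_i\}$. For $x\ge0$, the function $\lambda\mapsto\sum_{i:\lambda_i\le\lambda}x_id_i(\lambda)$ attains its maximum at some $\lambda_j$, because each $d_i$ is nonincreasing. Hence
$$\sum_ix_ip_i(\lambda_i)\le\max_j\sum_ix_ia_{ij}\qquad\text{for all }x\ge0,$$
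since otherwise a multiple of $x$, with its zero entries dropped, would satisfy (4). Apply the minimax theorem to the matrix with entries $a_{ij}-p_i(\lambda_i)$. It gives a probability vector $(W_j)$ with $\sum_ja_{ij}W_j\ge p_i(\lambda_i)$ for all $i$. Thus any finite set of the constraints (5) is satisfied by a probability measure.

The probability measures on $[0,\infty]$ form a weakly compact set. The function $y\mapsto d(y)\mathbf 1\{y\ge\lambda\}$, extended by zero at both endpoints, is bounded and upper semicontinuous. Each constraint in (5) therefore defines a closed subset. By the finite intersection property, one measure satisfies all of them. ∎

We now evaluate condition (5) on the broadcast link. The function $J_\theta$ is continuous and strictly increasing from $0$ to $\infty$ on $(0,1)$, because $\lambda e^{1-\lambda}\le1$ and $\int_0^1d\lambda/\lambda=\infty$. So $J_\theta(\rho)=1$ has a unique root $\rho^*$. Its reciprocal $\Gamma^*(\theta)$ is the unique solution greater than $1$ of
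$$\boxed{\;\Gamma=\ln\theta+\int_0^1(\lambda e^{1-\lambda})^{-1/\Gamma}\,d\lambda\;}\tag{6}$$
The integral exceeds $1$ and decreases in $\Gamma$. Therefore
$$\ln\theta+1<\Gamma^*(\theta)\le\ln\theta+\Gamma^*(1),\qquad\Gamma^*(1)\approx1.661.\tag{7}$$

**Theorem 2.** *For every $K$, every choice of weights and every $C\in(0,\infty]$, the optimal competitive ratio in Problem 1 on the broadcast link is $\Gamma^*(\theta)$. It is attained by PricePursuit with $\rho=1/\Gamma^*(\theta)$.*

*Proof.* Suppose that $J_\theta(\rho)\le1$. Inequality (2) with $A=[\lambda,\infty)$ says that $W(d\lambda)=w(\lambda)\,d\lambda$ satisfies (5). So Theorem 1 applies.

Conversely, let $W$ satisfy (5). We show that its mass is at least $J_\theta(\rho)$, using only states in which all gains are equal. We treat the prices below $1$ and above $1$ separately.

*Prices below $1$.* For $f_0(P)=\ln(1+P)$ we have $d_0(y)=(1/y-1)^+$. Hence $1/d_0(y)=\int_0^y(1-\lambda)^{-2}d\lambda$ for $y<1$. Fubini's theorem and (5) give
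$$W((0,1))=\int_0^1\frac1{(1-\lambda)^2}\int_{[\lambda,1)}d_0\,dW\;d\lambda\ge\int_0^1\frac{p_0(\lambda)}{(1-\lambda)^2}\,d\lambda.$$
By the equality cases of Proposition 1, this is an equality for the measure $w(\lambda)\,d\lambda$. Hence $W((0,1))\ge\int_0^1w$.

*Prices above $1$.* Suppose that $\theta>1$, and let $1<a\le s\le\theta$. For $f(P)=\ln(1+sP)$ we have $d(y)=(1/y-1/s)^+$ and $v(s/a)=\ln a-1+1/a$. Also $p\ge\rho v/s$, since $f(P)\le sP$. So (5) at $\lambda=s/a$ gives
$$\int_{[s/a,\,s)}\Big(\frac1y-\frac1s\Big)W(dy)\ge\frac\rho s\Big(\ln a-1+\frac1a\Big).$$
Integrate over $s\in[a,\theta]$, and use $\int_y^{ay}(1/y-1/s)\,ds=a-1-\ln a$. This yields
$$(a-1-\ln a)\,W([1,\theta))\ge\rho\Big(\ln a-1+\frac1a\Big)\ln\frac\theta a .$$
As $a\downarrow1$, both $a-1-\ln a$ and $\ln a-1+1/a$ are asymptotic to $(a-1)^2/2$. Hence $W([1,\theta))\ge\rho\ln\theta$.

The two bounds add up to $J_\theta(\rho)$. ∎

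The guarantee holds on every sample path, so it holds for any joint law of harvests and gains. With a finite battery, knowing the law and the deadline does not improve it in the long run.

**Corollary 1.** *Let $C<\infty$ and $\rho^*<\rho<1$. There is a random input consisting of i.i.d. cycles on which every online policy has expected reward at most $\rho\,(\mathbb E\,\mathrm{OPT}(T)+\theta C)$ by time $T$. This holds even if the policy knows $T$ and the law of the input.*

*Proof.* Theorem 1 and the proof of Theorem 2 supply the input of Lemma 3 with $E=C$ and equal gains. Run it until an independent copy of $\tau$, and then start again. Each cycle begins with a full battery.

Given the past and the policy's randomness, the policy follows a fixed feasible schedule until the cycle ends. Its expected reward in the cycle is therefore at most $\rho\,\mathbb E\,\mathrm{OPT}(\tau)$. An offline schedule can collect $\mathrm{OPT}(\tau)\le\theta C$ in every completed cycle. Summing over the cycles begun before $T$ and applying Wald's identity gives the claim. ∎

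## V. Transmission Completion Time

In Problem 2 the sender must satisfy every user, but it also knows how many bits are needed. With a finite battery this knowledge gives no first-order gain over sharing the link equally. With an unlimited battery it reduces the dependence on $\theta$ exponentially.

**Theorem 3.**

1. *If $C<\infty$, then*
$$\Big(\frac1{K\Gamma^*(\theta)}+\frac{K-1}\theta\Big)^{-1}\le L_K\le K\,\Gamma^*(\theta).$$
*In particular $L_1=\Gamma^*(\theta)$, and $L_K=K(\ln\theta+1+o(1))$ for fixed $K$ as $\theta\to\infty$.*
2. *If $C=\infty$, then as $\theta\to\infty$, uniformly in $K\le\theta^{1/4}$,*
$$L_K=K\big(\ln\ln\theta+O(\ln\ln\ln\theta)\big).$$

*Both lower bounds remain valid if the online policy is only required to finish eventually.*

*Proof.* **Reduction to one user.** Run $K$ single-user policies side by side. The $k$th sees the gains $s_k(t)$, all harvests, and the demand $KB_k$. Transmit with the average of their powers, and give user $k$ one $K$th of the rate of policy $k$. This is feasible by Lemma 2, and the rate vector is achievable by convexity.

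If $\Gamma\mathbf B$ can be delivered offline by time $T$, then so can $\Gamma B_k$ to user $k$ alone. Hence $L_K\le KL_1$. Theorem 2 gives $L_1\le\Gamma^*(\theta)$, which proves the upper bound in Part 1.

**Upper bound for $C=\infty$.** Let $K=1$ and $D=\Gamma B_1$. Fix $M>\max\{1,\ln\theta\}$ and put $\rho=1/\Gamma^*(M)$. Define $w$ with this $\rho$ and the true $\theta$.

Label the harvested energy by $y>0$ in order of arrival. Virtual batteries with $\lambda\le1$ receive all energy, as before. A virtual battery with $\lambda\in(1,\theta]$ receives only the energy with labels
$$D/(M\lambda)<y\le D/\lambda .$$
Let $\tilde g_\lambda$ and $\tilde G_\lambda$ be the resulting powers and consumptions. The policy transmits with $P(t)=\int\tilde g_\lambda(t)w(\lambda)\,d\lambda$.

The prices that receive a given label have total weight at most $\int_0^1w+\rho\ln M=J_M(\rho)=1$. So the energy spent never exceeds the energy harvested, and the policy is feasible. By (2), it delivers at least $\rho\int\tilde G_\lambda(T)\,d\lambda$ bits by time $T$.

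For $\lambda\in(1,\theta]$, consider the schedule that follows $g_\lambda$ while $D/(M\lambda)<G_\lambda(t)\le D/\lambda$ and is idle otherwise. It is feasible for the harvests of the modified battery. The first claim of Lemma 1, whose proof does not use $E_1>0$, gives
$$\tilde G_\lambda(T)\ge\min\{G_\lambda(T),D/\lambda\}-D/(M\lambda).$$

Suppose that $\mathrm{OPT}(T)\ge D$. We claim that
$$\int_0^1G_\lambda(T)\,d\lambda+\int_1^\theta\min\{G_\lambda(T),D/\lambda\}\,d\lambda\ge D.$$
If $G_\lambda(T)\le D/\lambda$ on $(1,\theta]$, this follows from (3). Otherwise $G_{\lambda_0}(T)>D/\lambda_0$ for some $\lambda_0\in(1,\theta]$. By monotonicity, the integrand is then at least $D/\lambda_0$ on $(0,\lambda_0]$, and the claim follows again.

The policy thus delivers at least $\rho D(1-(\ln\theta)/M)$ bits, so
$$L_1\le\frac{\Gamma^*(M)}{1-(\ln\theta)/M}.$$
Taking $M=\ln\theta\cdot\ln\ln\theta$ and using (7) gives $L_1\le\ln\ln\theta+\ln\ln\ln\theta+O(1)$.

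**Form of the lower bounds.** Let every demand be $D/\Gamma$, and fix a policy. In a first phase all gains are equal, so the sum rate is at most $\ln(1+sP)$. This phase lasts until an offline schedule could deliver $D$ bits to any one user.

The user who has received the least from the policy is then *neglected*. Its gain is set to $1$ forever, and all other gains are set to $\theta$. Enough energy is supplied for the offline schedule to deliver $D$ bits to each of the others. The offline schedule devotes the first phase to the neglected user, and so delivers $\Gamma\mathbf B$ in finite time. After the first phase, the neglected user receives at most one bit per unit of energy.

**Lower bound for $C<\infty$.** Let $\rho^*<\rho<1$, and take the input of Lemma 3 with $E=C$ and equal gains. The first phase consists of repeated cycles of this input. End each cycle at a value of $\tau$ at which the policy's total for the cycle is below $\rho\,\mathrm{OPT}(\tau)$. Such a value exists by Lemma 3.

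Each cycle adds between a fixed positive amount and $\theta C$ to the offline total. Stop when this total first reaches $D$. The neglected user has then received at most $\rho(D+\theta C)/K$ bits.

Next supply a total energy of $(1+\epsilon)(K-1)D/\theta$, in harvests of size at most $C$. If the harvests are far enough apart, this serves the other users offline, because $x\ln(1+\theta E/x)\to\theta E$ as $x\to\infty$. The policy can finish only if
$$\frac D\Gamma\le\frac{\rho(D+\theta C)}K+C+\frac{(1+\epsilon)(K-1)D}\theta .$$
Let $D\to\infty$, $\epsilon\to0$ and $\rho\downarrow\rho^*$ to obtain the lower bound in Part 1. The asymptotic form follows because (6) gives $\Gamma^*(\theta)=\ln\theta+1+o(1)$.

**Lower bound for $C=\infty$.** Let $\theta$ be large, and let $N$ be the largest integer with $N^N\le\sqrt\theta$. Put
$$\delta=\frac1{\ln N},\qquad\Lambda=\ln\frac{\delta N}2,\qquad\eta=\frac N{(N-1)\Lambda}.$$
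Then $\Lambda=\ln\ln\theta-2\ln\ln\ln\theta+O(1)$. Define levels $\gamma_i=2a^i/N$ for $0\le i\le m$, where $a$ is fixed by $\gamma_m=\delta$. Since $m(1-1/a)\to\Lambda$ as $m\to\infty$, we can choose $m$ with $1+m(1-1/a)\ge\Lambda$.

The first phase has at most $N$ rounds. Round $j$ starts with the harvest $H_j=DN^{j-1}/\theta$. The common gain then steps through the values $\gamma_iD/H_j$ for $i=0,1,\dots$, all of which lie in $[1,\theta]$. Each value is held long enough that spending $H_j$ on it would yield at least $(1-\delta)\gamma_iD$ bits.

Let $Y_i$ be the total that the policy delivers in this round up to the end of level $i$, with $Y_{-1}=0$. If $Y_i>\eta\gamma_iD$ for all $i\le m$, summation by parts shows that the policy spends at least
$$\frac{H_j}D\sum_{i=0}^m\frac{Y_i-Y_{i-1}}{\gamma_i}>\eta H_j\big(1+m(1-1/a)\big)\ge\frac N{N-1}H_j .$$
This exceeds $H_1+\dots+H_j$, which is impossible. So the round can be ended at a level with $Y_i\le\eta\gamma_iD$.

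Stop when the final levels of the rounds first add up to at least $1/(1-\delta)$. This takes at most $N$ rounds, and the sum is at most $1+3\delta$. An offline schedule has now delivered $D$ bits, while the neglected user has at most $\eta(1+3\delta)D/K$. The energy harvested so far is at most $2H_N\le D/\sqrt\theta$.

One further harvest of $2(K-1)D/\theta$ serves the other users offline. The policy can therefore finish only if
$$\frac K\Gamma\le\eta(1+3\delta)+\frac K{\sqrt\theta}+\frac{2K^2}\theta\le\eta(1+3\delta)+3\theta^{-1/4}.$$
Since $\delta\Lambda\le1$, this gives $\Gamma/K\ge\Lambda-O(1)$. ∎

Thus the threshold is sharp in a strong sense. Above it, the online sender is never later than the offline one. Below it, even eventual delivery cannot be guaranteed.

## VI. The Multiple-Access Link

Now let $K$ senders share one receiver. Sender $k$ has its own battery of capacity $C_k$, its own harvests, and a gain $s_k(t)\in[1,\theta]$. The reward rate is the sum capacity $\ln(1+\sum_ks_kP_k)$. As in [19], we separate the division of the shared resource from the management of each battery.

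Put $\rho=1/\Gamma^*(1)$ and $\beta=J_\theta(\rho)=1+\rho\ln\theta$. Sender $k$ keeps virtual batteries for the function $\ln(1+s_k(t)P)$, with its capacity and harvests divided by $\beta$. They drain at rate $a_k(t)d_{k,t}(\lambda)$, where $a_k(t)$ is its share of the airtime.

Let $A_k(t)$ be the set of prices at which these batteries are nonempty. Define the sender's *index* and power by
$$V_k(t)=\int_{A_k(t)}d_{k,t},\qquad P_k(t)=a_k(t)\int_{A_k(t)}d_{k,t}\,w .$$
The shares sum to one, and only senders with the largest index $V(t)=\max_kV_k(t)$ receive a share. This comparison of one number per sender is the only coordination needed to choose the powers.

Such shares exist. Within an epoch, $V_k$ is a function of the airtime $x_k$ that sender $k$ has used in that epoch. It is continuous for $x_k>0$, strictly decreasing while positive, and tends to $0$. Let $x_k(t)$ be the airtime at which $V_k$ falls to a common level, or $0$ if it starts below that level. Choose the level so that $\sum_kx_k(t)=t-t_i$. Each $x_k$ is then nondecreasing and Lipschitz, and we take $a_k=x_k'$. If all indices vanish, the shares are arbitrary.

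**Theorem 4.** *For any number of senders and any battery sizes, this policy has competitive ratio at most $\ln\theta+2\Gamma^*(1)<\ln\theta+3.33$. No online policy, even a centralized one, has ratio below $\Gamma^*(\theta)>\ln\theta+1$.*

*Proof.* The lower bound is Theorem 2, applied to inputs on which only one sender harvests.

The power of each virtual battery, multiplied by $\beta$, is feasible for the real battery. So the policy is feasible by Lemma 2 with the density $w/\beta$. By concavity and (2), its reward rate is at least
$$\sum_ka_k\ln(1+s_kP_k/a_k)\ge\rho\sum_ka_kV_k=\rho V.$$

Let $(P_k^*)$ be any feasible schedule. Whenever its powers are not all zero, put $\alpha_k=s_kP_k^*/\sum_js_jP_j^*$. By Proposition 1(1), its reward rate is
$$\sum_k\alpha_k\ln(1+s_kP_k^*/\alpha_k)=\sum_k\int_0^\infty\min\{P_k^*,\alpha_kd_{k,t}(\lambda)\}\,d\lambda.$$
The prices in $A_k(t)$ contribute at most $\sum_k\alpha_kV_k\le V$.

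To bound the rest, fix $k$ and $\lambda$. Let $q$ and $G$ be the content and consumption of this virtual battery. Let $b$ be the battery content under $P_k^*$, and let $U(t)=\int_0^tP_k^*\mathbf 1\{q=0\}$. We claim that
$$U+b\le\beta(G+q)\quad\text{and}\quad U\le\beta G.$$
Harvests preserve both inequalities, exactly as in Lemma 1. Within an epoch, $U+b$ does not increase and $G+q$ is constant. Moreover, $U$ grows only when $q=0$, and then the first inequality implies the second.

Integrating over $\lambda$ and summing over $k$, the prices outside $A_k(t)$ contribute at most $\beta\int_0^T\sum_ka_kV_k\,dt=\beta\int_0^TV\,dt$. Hence $\mathrm{OPT}(T)\le(1+\beta)\int_0^TV\,dt$. The ratio is at most $(1+\beta)/\rho=\ln\theta+2\Gamma^*(1)$. ∎

## VII. Algorithm Complexity

On the broadcast link, $d(\lambda)=\max_k(\mu_k/\lambda-n_k)^+$. After $n$ events, one virtual battery can therefore be simulated in $O(nK)$ operations. Since $q_\lambda(t)$ is monotone in $\lambda$, bisection finds $\lambda(t)$ to within $\epsilon$ in $O(nK\log(\theta/\epsilon))$ operations. Rounding the price upward preserves feasibility, because $p$ is nonincreasing.

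Although the power of PricePursuit varies continuously, its course between events is determined in advance. If events occur only at slot boundaries, the sender can use the average power over each slot. This is feasible, and by concavity it earns at least as much. So the guarantee of Theorem 2 also holds in slotted systems. The lower bounds are stated for continuous time.

## VIII. A Numerical Example

The integral in (6) equals $e^{-\rho}\sum_{j\ge0}\rho^j/(j!\,(j+1-\rho))$, where $\rho=1/\Gamma$. Solving (6) with this series gives the following values.

| Gain range $\theta$ | 0 dB | 5 dB | 10 dB | 20 dB | 30 dB |
|---|---|---|---|---|---|
| $\Gamma^*(\theta)$ | 1.661 | 2.466 | 3.493 | 5.708 | 7.978 |
| Guaranteed fraction $\rho^*$ | 0.602 | 0.406 | 0.286 | 0.175 | 0.125 |

In the example of [2], the two path losses are 70 dB and 75 dB. On that link PricePursuit earns at least $40.5\%$ of the offline weighted throughput, for any weights, harvests and battery. The same holds if both path losses move arbitrarily between these values.

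For one receiver with gain $1$ and a single harvest $E\le C$, the current price is $\lambda(t)=t/(t+E)$. The algorithm transmits with
$$P(t)=(1+E/t)^{\rho^*}e^{-\rho^*E/(t+E)}-1 .$$
The power falls between harvests. In contrast, the offline power is constant between harvests [2].

## IX. Conclusions and Future Work

We solved the online weighted throughput problem on an energy harvesting broadcast link with arbitrary harvests and bounded time-varying gains. The optimal ratio is given by (6), and for general rate functions it is characterized by (5). The battery size does not affect this ratio. It does affect completion time, where the required increase in resources is logarithmic in the gain range with a finite battery and doubly logarithmic with an unlimited one.

Several questions remain. Theorem 3 is sharp to first order when the number of users is small compared with $\theta$, and we have not determined $L_K$ for many users or for a narrow gain range. The multiple-access bounds differ by an additive constant. Finally, we assumed that all data are present at the start. With data arrivals, the online and offline backlogs differ, and the comparison in Lemma 1 would have to account for this.

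## Appendix

### Proof of Proposition 1

*Part 1.* For $z\ge0$, we have $\lambda<f'(z)$ exactly when $z<d(\lambda)$. Computing the area of $\{(z,\lambda):0\le z\le P,\ 0<\lambda<f'(z)\}$ in two ways gives the formula for $f(P)$. Taking $P=d(\lambda)$ gives $f(d(\lambda))=\lambda d(\lambda)+\int_\lambda^\infty d$, which is the formula for $v$.

*Part 2.* The inverse $\phi=f^{-1}$ is convex and continuously differentiable, and $\phi'(\rho v(\lambda))=1/\pi(\lambda)$. Let $y(\lambda)=\rho\int_{A\cap[\lambda,\infty)}d$. This function is Lipschitz, and $y\le\rho v$. By the chain rule,
$$\phi\Big(\rho\int_Ad\Big)=\int_A\phi'(y(\lambda))\,\rho\,d(\lambda)\,d\lambda\le\int_A\frac{\rho\,d(\lambda)}{\pi(\lambda)}\,d\lambda .$$
If $A$ is a half-line, then $y=\rho v$ on $A$, and equality holds.

*Part 3.* For $f$ of the form (1), we have $1\le f'(0)\le\theta$. For $1<\lambda<f'(0)$, the claim follows from $\pi(\lambda)\ge\lambda$.

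Let $\lambda\le1$. For $f_0$ we have $v_0(\lambda)=\lambda-1-\ln\lambda$ and $f_0'=e^{-f_0}$. Hence
$$\pi_0(\lambda)=e^{-\rho v_0(\lambda)}=(\lambda e^{1-\lambda})^\rho=\rho/w(\lambda).$$
It remains to show that $\pi(\lambda)\ge y$, where $y=\pi_0(\lambda)\in[\lambda,1]$.

Put $\Delta=d-d_0$. Some user has weight $1$ and noise level at most $1$, so $\Delta\ge0$ everywhere. For $x\le1$,
$$\Delta(x)=\max_k\Big\{1-n_k-\frac{1-\mu_k}x\Big\},$$
which is nondecreasing in $x$.

We have $d_0(y)=p_0(\lambda)$, so $f_0(d_0(y))=\rho v_0(\lambda)$. Subtracting this identity and using Part 1 gives
$$f(d(y))-\rho v(\lambda)=y\Delta(y)+\int_y^\infty\Delta-\rho\int_\lambda^\infty\Delta\ \ge\ y\Delta(y)-\int_\lambda^y\Delta\ \ge\ 0 .$$
Thus $p(\lambda)\le d(y)$. Since $y\le f'(0)$, it follows that $\pi(\lambda)\ge f'(d(y))=y$. ∎

## References

[1] J. Yang and S. Ulukus, "Optimal packet scheduling in an energy harvesting communication system," *IEEE Trans. Commun.*, 2012.

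[2] M. A. Antepli, E. Uysal-Biyikoglu and H. Erkal, "Optimal packet scheduling on an energy harvesting broadcast link," arXiv:1010.4876.

[3] J. Yang, O. Ozel and S. Ulukus, "Broadcasting with an energy harvesting rechargeable transmitter," arXiv:1010.2993.

[4] O. Ozel, K. Tutuncuoglu, J. Yang, S. Ulukus and A. Yener, "Transmission with energy harvesting nodes in fading wireless channels: Optimal policies," arXiv:1106.1595.

[5] D. Shaviv and A. Özgür, "Universally near optimal online power control for energy harvesting nodes," arXiv:1511.00353.

[6] S. Yang and J. Chen, "A maximin optimal online power control policy for energy harvesting communications," arXiv:1912.02028.

[7] R. Vaze, "Competitive ratio analysis of online algorithms to minimize data transmission time in energy harvesting communication system," arXiv:1112.5557.

[8] S. Satpathi, R. Nagda and R. Vaze, "Optimal offline and competitive online strategies for transmitter-receiver energy harvesting," arXiv:1412.2651.

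[9] J. Gomez-Vilardebo and D. Gündüz, "Competitive analysis of energy harvesting wireless communication systems," *Proc. European Wireless*, 2014.

[10] N. Buchbinder, L. Lewin-Eytan, I. Menache, J. Naor and A. Orda, "Dynamic power allocation under arbitrary varying channels: An online approach," *Proc. IEEE INFOCOM*, 2009; and "The multi-user case," *Proc. IEEE INFOCOM*, 2010.

[11] R. Vaze, R. Garg and N. Pathak, "Dynamic power allocation for maximizing throughput in energy-harvesting communication system," *IEEE/ACM Trans. Netw.*, 2014.

[12] R. El-Yaniv, A. Fiat, R. M. Karp and G. Turpin, "Optimal search and one-way trading online algorithms," *Algorithmica*, 2001.

[13] Q. Lin, H. Yi, J. Pang, M. Chen, A. Wierman, M. Honig and Y. Xiao, "Competitive online optimization under inventory constraints," arXiv:1901.09161.

[14] L. Yang, M. H. Hajiesmaili, H. Yi and M. Chen, "Online offering strategies for storage-assisted renewable power producer in hour-ahead market," arXiv:1612.00179.

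[15] S. Kang, Z. Liu and R. Udwani, "A black-box approach for exogenous replenishment in online resource allocation," arXiv:2507.14812.

[16] L. Yang, M. H. Hajiesmaili, R. Sitaraman, E. Mallada, W. S. Wong and A. Wierman, "Online inventory management with application to energy procurement in data centers," arXiv:1901.04372.

[17] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, Wiley, 1991.

[18] D. Tse, "Optimal power allocation over parallel Gaussian broadcast channels," *Proc. IEEE ISIT*, 1997.

[19] Q. Lin, Y. Mo, J. Su and M. Chen, "Competitive online optimization with multiple inventories: A divide-and-conquer approach," arXiv:2202.02975.
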